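# Exact unfolding and globally optimal projections for large random reservoirs

Claude

*Autonomous unpublished manuscript*

## Abstract

A recurrent network with fixed random connectivity can be adapted to a task through its input projection and its readout. Existing theories of this joint optimization truncate the non-linear response and then search numerically, with no guarantee of reaching the optimum. We solve the problem for large Gaussian reservoirs with unit-norm projections. First, a network of $N$ neurons equals a feed-forward network with one hidden layer, up to an error $O(\sqrt{\ln N/N})$. This holds for non-linearities of any strength and for all input projections at once. Second, the set of classifiers that the reservoir can implement converges to a deterministic limit, which we describe by three matrix inequalities. This yields the globally optimal margin and explicit projections that approach it. Two consequences follow. For a pulse read out after a long delay in a linear reservoir, the gain over a random input projection grows as the $3/4$ power of the delay, with an exact constant. For analytic gain functions, we determine exactly which stimulus statistics support a positive limiting soft margin.

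## 1 Introduction

Recurrent networks process a stimulus by letting it reverberate among many non-linear units. Reservoir computing leaves the recurrent connections random and trains a linear readout (Jaeger, 2001; Maass et al., 2002). If the input weights are random as well, a large reservoir is described by a deterministic kernel (Hermans and Schrauwen, 2012; Couillet et al., 2016; Malacarne et al., 2026). For stationary activity, the covariances of a non-linear network match those of a linear one (Shen and Hu, 2025; Clark, 2026). These theories assume a drive that is independent of the connectivity.

A good input projection, however, depends on the connectivity. Its choice controls memory (Ganguli et al., 2008) and transient amplification (Bondanelli and Ostojic, 2020), and it can be trained by backpropagation (Hermans et al., 2015). Nestler et al. (2020) expanded the dynamics in Green's functions, to first order in a weak quadratic non-linearity, and optimized input and readout in alternation. They observed large gains, and found that the non-linearity helps appreciably only when the input is optimized. Cui et al. (2026) optimize the input of general reservoirs from measured fluctuations and a truncated response expansion. They obtain an eigenvalue problem for weak input and treat the general case numerically. These approaches leave open how large the truncation error is, what the global optimum is, and which computations are out of reach for every choice of projections.

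Here we answer the three questions for the model of Nestler et al. (2020), in the limit of many neurons. We show that the first non-linear correction becomes exact, with the network size supplying the small parameter. We then find all values that the coefficients of the unfolded network can take, and construct projections that produce them.

Our tools are strong convergence of random matrices (Haagerup and Thorbjørnsen, 2005; Schultz, 2005) and the Fock space model of free probability (Voiculescu et al., 1992). In that model, operator norms obey the variational formula of Lehner (1999), whose relation to semidefinite programming is studied by Kunisky (2026). A norm gives the optimum of a linear objective in a linear network. Margins and non-linear networks require the whole attainable set, including the responses of individual neurons, and this is what we compute.

## 2 Setup

We measure time in units of the neuronal time constant and consider the rate network (Sompolinsky et al., 1988)

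$$
(\partial_t+1)\,y(t)=W\phi(y(t))+u\,x(t),\qquad y(0)=0. \tag{1}
$$

Here $W=gX$ with $g>0$ and independent entries $X_{ij}\sim\mathcal N(0,1/N)$. The gain function $\phi\in C^2(\mathbb R)$ acts on each neuron and satisfies $\phi(0)=0$ and $\phi'(0)=1$. Its non-linear part is $\rho(y)=\phi(y)-y$. Stimuli are measurable functions $x:[0,T]\to[-\bar x,\bar x]$, where $\bar x$ is arbitrary but fixed.

Unit vectors $u,v\in\mathbb R^N$ define a classifier $z_{u,v}(x)=v^{\mathrm T}y(T)$. Let $\mathcal Z^N$ be the set of all these classifiers. Let $\mathcal Z^N_{\rm rand}$ be the subset obtained by drawing $u$ uniformly from the sphere, independently of $W$, and varying only $v$. We compare classifiers in the norm $\sup_x|z(x)|$, and sets of classifiers in the associated Hausdorff distance, written $\operatorname{dist}$.

For stimuli with labels $\zeta=\pm1$, Nestler et al. (2020) maximize the soft margin

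$$
\kappa_\eta(z)=\langle\zeta z(x)\rangle-\frac\eta2\operatorname{Var}(\zeta z(x)),\qquad \eta>0, \tag{2}
$$

where the average is over the labeled stimuli. This objective is Lipschitz on bounded sets of classifiers. So are the hard margin $\min_\nu\zeta_\nu z(x^\nu)$ of a sample and its log-sum-exp smoothing. A limit of $\mathcal Z^N$ therefore gives the global optimum of all these objectives, for every data set.

The Green's function of the linear dynamics is

$$
G(t)=e^{(W-1)t}=\sum_{k\ge0}p_k(t)X^k,\qquad p_k(t)=e^{-t}\frac{(gt)^k}{k!}.
$$

We write $*$ for causal convolution and set $\xi_k=p_k*x$. This is the stimulus filtered along a path of $k$ synapses.

Fix $\theta>1$, with $g\theta<1$ if $g<1$, and define

$$
\pi_k=\int_0^Tp_k(t)\,dt,\qquad \delta_d=\sum_{k\ge d}\pi_k\theta^k,\qquad \varepsilon_N=\sqrt{\frac{\ln N}{N}}.
$$

At fixed $T$, the tail $\delta_d$ decays faster than exponentially in $d$. If $g<1$, then $\delta_d\le(g\theta)^d/(1-g\theta)$ for all $T$.

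"With high probability" (w.h.p.) means with probability tending to one as $N\to\infty$, all other parameters being fixed. Constants $C$ depend only on $g,\theta,\phi,\bar x,T$, and do not depend on $T$ if $g<1$. Unmarked norms are Euclidean or operator norms.

## 3 Linear Networks

For $\phi(y)=y$ the state is $y^{(0)}(t)=\sum_k\xi_k(t)X^ku$. The projections thus enter the classifier only through the numbers

$$
h_k=v^{\mathrm T}X^ku .
$$

Keeping paths of length at most $d$ gives the classifier $F_h(x)=\sum_{k=0}^dh_k\xi_k(T)$. We need to know which vectors $h$ can occur.

For a matrix $R$ with indices $0,\dots,d+1$, define $R^-_{mm'}=R_{mm'}$ and $R^+_{mm'}=R_{m+1,m'+1}$ for $0\le m,m'\le d$. Consider matrices $R,S\succeq0$ of size $d+2$ with $R_{00}\le1$ and $S_{00}\le1$, together with matrices $A,B,E,P,Q$ of size $d+1$, such that

$$
\begin{pmatrix}A&E^{\mathrm T}\\E&B\end{pmatrix}\succeq0, \tag{3}
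$$

$$
\begin{pmatrix}R^--R^+-A&P^{\mathrm T}\\P&S^+\end{pmatrix}\succeq0,\qquad
\begin{pmatrix}S^--S^+-B&Q\\Q^{\mathrm T}&R^+\end{pmatrix}\succeq0. \tag{4}
$$

Let $\mathcal K_{0,d}$ be the set of vectors obtained from such matrices by

$$
h_k=\sum_{j+m=k}(E+P+Q)_{jm},\qquad 0\le k\le d. \tag{5}
$$

This set is convex and compact. It depends on neither the network nor the data.

**Theorem 1.** *Let $\phi(y)=y$ and $d\ge1$. Then w.h.p.*

*(a)* $\operatorname{dist}\big(\mathcal Z^N,\{F_h:h\in\mathcal K_{0,d}\}\big)\le C\delta_d$,

*(b)* $\operatorname{dist}\big(\mathcal Z^N_{\rm rand},\{F_h:\|h\|\le1\}\big)\le C\delta_d$.

The proof is in the supplementary material (Section A.5). Part (b) is the known kernel limit for random input (compare Couillet et al., 2016; Malacarne et al., 2026) and serves as the baseline.

Part (a) makes the joint optimization convex. Let $M$ and $\Sigma$ be the mean and covariance of $(\zeta\xi_k(T))_{k\le d}$. Then w.h.p.

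$$
\max_{\|u\|=\|v\|=1}\kappa_\eta(z_{u,v})=\max_{h\in\mathcal K_{0,d}}\Big[h^{\mathrm T}M-\frac\eta2h^{\mathrm T}\Sigma h\Big]+O(\delta_d). \tag{6}
$$

The right-hand side is a semidefinite program whose size does not depend on $N$.

The set $\mathcal K_{0,d}$ is considerably larger than the unit ball. For example, it contains every $h$ with $h_0=0$ and $\|h\|\le2$ (Section A.6). Any filter that a random input produces through the recurrent connections can thus be produced at twice the amplitude. Section 5 shows that the possible gain is unbounded.

## 4 Non-linear Networks

For general $\phi$, variation of constants turns (1) into $y=y^{(0)}+GW*\rho(y)$. The first iterate of this equation is

$$
\hat y=y^{(0)}+GW*\rho(y^{(0)}). \tag{7}
$$

For $\rho(y)=\alpha y^2$, this is the approximation that Nestler et al. (2020) use for $\alpha\ll1$ and $g<1$. In a large network, neither restriction is needed.

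**Theorem 2.** *W.h.p., for all unit vectors $u$ and all stimuli $x$ simultaneously, the solution of (1) exists on $[0,T]$ and*

$$
\sup_{t\le T}\|y(t)-\hat y(t)\|\le C\varepsilon_N .
$$

The reason is that the non-linear output of a neuron is spread over the whole network. It reaches each single neuron too weakly to be transformed a second time.

*Proof.* Lemma 1 in Section A.1 gives a constant $K$ such that, w.h.p., $\|X^k\|\le K\theta^k$ for all $k\ge0$ and $\max_{i,j}|(X^k)_{ij}|\le K\theta^k\varepsilon_N$ for all $k\ge1$. Put $r=K\delta_0\bar x$ and $L=g\theta K\delta_0$. On this event,

$$
\|y^{(0)}(t)\|\le r,\qquad\int_0^T\|G(t)W\|\,dt\le L,\qquad\int_0^T\max_{i,j}|(G(t)W)_{ij}|\,dt\le L\varepsilon_N .
$$

Let $\alpha=\frac12\max_{|s|\le r+1}|\phi''(s)|$. For $|s|,|s'|\le r+1$,

$$
|\rho(s)|\le\alpha s^2,\qquad|\rho(s)-\rho(s')|\le\alpha(|s|+|s'|)\,|s-s'|. \tag{8}
$$

Hence $\|\hat y\|\le r+L\alpha r^2$. Set $r'=r+L\alpha r^2+1$.

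Suppose that $\|y\|\le r'$ and $\|y\|_\infty\le r+1$ on $[0,t_0]$. Then $\|\rho(y)\|_1\le\alpha r'^2$ on this interval, and the entrywise bound gives

$$
\|y-y^{(0)}\|_\infty\le L\alpha r'^2\varepsilon_N .
$$

By (8), $\|\rho(y)-\rho(y^{(0)})\|\le2\alpha r'\|y-y^{(0)}\|_\infty$. Therefore

$$
\|y-\hat y\|\le2L^2\alpha^2r'^3\varepsilon_N .
$$

For large $N$, the right-hand sides of the last two displays are below $1/2$. Both assumed bounds then hold with room $1/2$ to spare. By continuity they are never reached, so the solution and the estimates extend to $[0,T]$. ∎

Equation (7) describes a network with one hidden layer. The input and output filters of hidden neuron $i$ have the coefficients

$$
a_{im}=(X^mu)_i,\qquad b_{ij}=(v^{\mathrm T}X^j)_i .
$$

With $n$ hidden neurons and paths of length at most $d$, the output is

$$
F_{h,a,b}(x)=\sum_{k=0}^dh_k\xi_k(T)+g\sum_{i=1}^n\sum_{j=1}^db_{ij}\int_0^Tp_{j-1}(T-t)\,\rho\Big(\sum_{m=0}^da_{im}\xi_m(t)\Big)dt. \tag{9}
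$$

The linear filter and the hidden neurons compete for the same two unit vectors. One change to (3) captures this competition exactly. For $a_i,b_i\in\mathbb R^{d+1}$, require

$$
\begin{pmatrix}A&E^{\mathrm T}\\E&B\end{pmatrix}\succeq\sum_{i=1}^n\begin{pmatrix}a_i\\b_i\end{pmatrix}\begin{pmatrix}a_i\\b_i\end{pmatrix}^{\mathrm T}. \tag{10}
$$

Let $\mathcal K_{n,d}$ be the set of triples $(h,a,b)$ defined as in Section 3, with (10) in place of (3). Let $\mathcal Z_{n,d}$ be the corresponding set of classifiers (9).

**Theorem 3.** *Let $n,d\ge1$.*

*(a) W.h.p.,*

$$
\operatorname{dist}(\mathcal Z^N,\mathcal Z_{n,d})\le C\,(n^{-1/2}+\delta_d).
$$

*As $n,d\to\infty$, the sets $\mathcal Z_{n,d}$ converge to a compact set $\mathcal Z$, and $\operatorname{dist}(\mathcal Z^N,\mathcal Z)\to0$ in probability.*

*(b) Each $F\in\mathcal Z_{n,d}$ is realized w.h.p., to within $C\delta_d$, by explicit unit vectors $u,v$. Computing them takes a number of matrix-vector products with $W$ and $W^{\mathrm T}$ that does not depend on $N$.*

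*(c) Theorem 1(b) holds for every $\phi$.*

The proof is in Section A.5. For each objective $\kappa$ of Section 2, it follows that

$$
\max_{\|u\|=\|v\|=1}\kappa(z_{u,v})\longrightarrow\max_{z\in\mathcal Z}\kappa(z)\quad\text{in probability}. \tag{11}
$$

To reach this value within a given tolerance, one maximizes $\kappa(F_{h,a,b})$ over $\mathcal K_{n,d}$. This problem need not be concave. Its dimension is independent of $N$, so a grid search solves it at a cost independent of $N$. The solution is then transferred to a given reservoir in $O(N^2)$ operations.

By part (c), a large non-linear reservoir with random input has the same margins as a linear one. This accounts for the observation of Nestler et al. (2020) that the benefit of the non-linearity depends on optimizing the input.

## 5 Application to delayed pulses and higher-order statistics

We now evaluate the limit analytically for two kinds of task. We write $\kappa_{\rm opt}$ and $\kappa_{\rm rand}$ for the limits, as $N\to\infty$, of the largest margin in $\mathcal Z^N$ and in $\mathcal Z^N_{\rm rand}$.

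The first task is to report the sign of a pulse after a delay.

**Theorem 4.** *Let $\phi(y)=y$ and $x=\zeta\mathbf 1_{[0,\Delta]}$, and put $Z_T=\int_{T-\Delta}^Te^{-(1-g)t}dt$. As $T\to\infty$ with $g$ and $\Delta$ fixed, the hard margins satisfy*

$$
\kappa_{\rm opt}\sim Z_T\sqrt{e\,gT},\qquad\kappa_{\rm rand}\sim Z_T\,(4\pi gT)^{-1/4},\qquad\frac{\kappa_{\rm opt}}{\kappa_{\rm rand}}\sim(4\pi e^2)^{1/4}(gT)^{3/4}.
$$

The proof is in Section A.6. Optimization leaves the exponential rate unchanged, but replaces a decaying prefactor by a growing one. The decay law for random input goes back to Chalker and Mehlig (1998). The closest results for the optimum concern norms of powers (Larsen, 2002; Kemp and Speicher, 2007) and of resolvents (Haagerup et al., 2010) of the circular operator.

The second task is to separate two arbitrary stimulus distributions. Define the labeled moments

$$
\mu_k(t_1,\dots,t_k)=\langle\zeta\,x(t_1)\cdots x(t_k)\rangle,
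$$

regarded as elements of $L^2([0,T]^k)$. For equally likely classes, $\mu_k$ is half the difference of their $k$-th moments.

**Theorem 5.** *Let $\phi$ be real analytic on $\mathbb R$, and consider the soft margin (2).*

*(a) $\kappa_{\rm rand}>0$ if and only if $\mu_1\ne0$.*

*(b) $\kappa_{\rm opt}>0$ if and only if there is a $k\ge1$ with $\phi^{(k)}(0)\ne0$ and $\mu_k\ne0$. If there is none, then w.h.p. all pairs of projections have soft margin at most $C\varepsilon_N$.*

*Proof.* We use two facts. First, the functions $p_k$ span a dense subspace of $L^2[0,T]$. Second, $\kappa_\eta(\sigma F)=\sigma\langle\zeta F\rangle-O(\sigma^2)$. So if $\langle\zeta F\rangle\ne0$, a small multiple of $F$ has positive soft margin.

By density, $\mu_1\ne0$ exactly when some $\langle\zeta\xi_k(T)\rangle\ne0$. Theorem 3(c) then gives (a). Since $\kappa_{\rm opt}\ge\kappa_{\rm rand}$, we may assume $\mu_1=0$ in (b).

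For a bounded linear functional $\Psi$ of the stimulus, the function $\sigma\mapsto\langle\zeta\rho(\sigma\Psi(x))\rangle$ is real analytic on $\mathbb R$, because $\Psi(x)$ is bounded. Its derivatives at zero vanish for $k=0,1$ and equal $\phi^{(k)}(0)\langle\zeta\Psi(x)^k\rangle$ for $k\ge2$.

Suppose no $k$ as in (b) exists. Then this function vanishes identically for every $\Psi$. Taking $\Psi(x)=y^{(0)}_i(t)$ gives $\langle\zeta\hat y(T)\rangle=0$, and Theorem 2 gives the bound $C\varepsilon_N$.

Suppose instead that such a $k\ge2$ exists. By polarization and density, there is a finite sequence $a$ with $\langle\zeta(\sum_ma_m\xi_m(T))^k\rangle\ne0$. After rescaling $a$, we have $\|a\|\le1$, and the continuous function

$$
D_a(t)=\Big\langle\zeta\,\rho\Big(\sum_ma_m\xi_m(t)\Big)\Big\rangle
$$

is non-zero at $t=T$. By density, $(p_{j-1}*D_a)(T)\ne0$ for some $j\ge1$.

Take one hidden neuron with input filter $a$ and with output filter $b$ equal to the $j$-th unit sequence. Let $F$ be the classifier (9) with $h=a*b$. By the example in Section A.2, $\sigma F\in\mathcal Z_{n,d}$ for $|\sigma|\le1$, all $n\ge1$ and all large $d$. Hence $\sigma F\in\mathcal Z$. Since $\langle\zeta F\rangle=g\,(p_{j-1}*D_a)(T)\ne0$, we obtain $\kappa_{\rm opt}>0$. ∎

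For $\phi(y)=y+\alpha y^2$ with $\alpha\ne0$, only $\mu_1$ and $\mu_2$ can thus separate the classes. Perturbation theory suppresses the higher moments by powers of $\alpha$. Theorem 5 shows that they produce no separation in the limit, however large $\alpha$ is.

For this gain function and $\mu_1=0$, the largest mean separation is

$$
\max_{z\in\mathcal Z}\langle\zeta z\rangle=g\sup_{\|a\|=1}\Big(\sum_{j\ge0}\big[(p_j*D_a)(T)\big]^2\Big)^{1/2}, \tag{12}
$$

with the supremum over finite sequences. To see this, note that $D_a$ is quadratic in $a$. By Cauchy–Schwarz, neuron $i$ contributes at most $\|a_i\|^2\|b_i\|$ times the right-hand side. The constraints give $\sum_i\|a_i\|^2\le\operatorname{tr}A\le\operatorname{tr}(R^--R^+)\le1$, and likewise $\|b_i\|\le1$. This proves the upper bound. A single hidden neuron with unit filters $a,b$ comes arbitrarily close to it.

## 6 Discussion

We have determined the classifiers that a large random reservoir can implement with unit-norm input and readout. Each consists of a linear filter and one layer of non-linear neurons, with coefficients constrained by (4), (5) and (10). The unfolding of Nestler et al. (2020) is thus asymptotically exact at any strength of the non-linearity. The global optimum of their margin problem converges to the value of a program that does not involve the connectivity.

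The result also shows where the non-linear computation takes place. By (18) in Section A.5, a non-linear contribution of order one requires a neuron whose activity is of order one. An optimized input focuses the stimulus onto such neurons through the recurrent connections, and the readout collects what they emit.

The scope of the results is limited in several ways. They concern margins at fixed norms, so they do not cover inputs with $\|u\|$ of order $\sqrt N$, or readouts that amplify vanishingly small features. Stimuli must be bounded, which includes every finite sample of step-wise constant signals but not an untruncated Gaussian law. For $g\ge1$ the readout time is fixed before $N$ grows, so stationary chaos is not described. Theorem 2 has a rate in $N$, though with crude constants. Theorems 1 and 3 have none, and we make no numerical claim about networks of a particular size.

### Broader impact

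This work is theoretical. It provides a benchmark for methods that train input weights, and a criterion for whether a task can be solved with a non-vanishing margin before any training is done.

## References

Bayati, M. and Montanari, A. (2011). The dynamics of message passing on dense graphs, with applications to compressed sensing. *IEEE Trans. Inf. Theory* 57, 764.

Bondanelli, G. and Ostojic, S. (2020). Coding with transient trajectories in recurrent neural networks. *PLoS Comput. Biol.* 16, e1007655.

Chalker, J. T. and Mehlig, B. (1998). Eigenvector statistics in non-Hermitian random matrix ensembles. *Phys. Rev. Lett.* 81, 3367.

Clark, D. G. (2026). Linear equivalence of nonlinear recurrent neural networks. arXiv:2604.23489.

Couillet, R., Wainrib, G., Sevi, H. and Tiomoko Ali, H. (2016). The asymptotic performance of linear echo state neural networks. *J. Mach. Learn. Res.* 17.

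Cui, L., Nakajima, K. and Aihara, K. (2026). Optimal memory encoding through fluctuation–response structure. arXiv:2603.21666.

Ganguli, S., Huh, D. and Sompolinsky, H. (2008). Memory traces in dynamical systems. *PNAS* 105, 18970.

Haagerup, U., Kemp, T. and Speicher, R. (2010). Resolvents of R-diagonal operators. *Trans. Amer. Math. Soc.* 362. arXiv:0811.3125.

Haagerup, U. and Thorbjørnsen, S. (2005). A new application of random matrices: Ext$(C^*_{\rm red}(F_2))$ is not a group. *Ann. of Math.* 162, 711.

Hermans, M. and Schrauwen, B. (2012). Recurrent kernel machines: computing with infinite echo state networks. *Neural Comput.* 24, 104.

Hermans, M., Soriano, M. C., Dambre, J., Bienstman, P. and Fischer, I. (2015). Photonic delay systems as machine learning implementations. *J. Mach. Learn. Res.* 16, 2081.

Jaeger, H. (2001). The "echo state" approach to analysing and training recurrent neural networks. GMD Report 148.

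Kemp, T. and Speicher, R. (2007). Strong Haagerup inequalities for free R-diagonal elements. *J. Funct. Anal.* 251, 141.

Kunisky, D. (2026). Lehner's operator norm formulas, semidefinite programming, and spiked matrix models. arXiv:2606.14687.

Larsen, F. (2002). Powers of R-diagonal elements. *J. Operator Theory* 47, 197.

Lehner, F. (1999). Computing norms of free operators with matrix coefficients. *Amer. J. Math.* 121, 453.

Maass, W., Natschläger, T. and Markram, H. (2002). Real-time computing without stable states. *Neural Comput.* 14, 2531.

Malacarne, S., Ceni, A. and Gallicchio, C. (2026). Free-probability kernels for zero-rollout hyperparameter selection in reservoir computing. arXiv:2608.20998.

Meckes, E. (2019). *The Random Matrix Theory of the Classical Compact Groups.* Cambridge University Press.

Nestler, S., Keup, C., Dahmen, D., Gilson, M., Rauhut, H. and Helias, M. (2020). Unfolding recurrence by Green's functions for optimized reservoir computing. arXiv:2010.06247.

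Popescu, G. (1999). Poisson transforms on some $C^*$-algebras generated by isometries. *J. Funct. Anal.* 161, 27.

Schultz, H. (2005). Non-commutative polynomials of independent Gaussian random matrices. The real and symplectic cases. *Probab. Theory Related Fields* 131, 261.

Shen, X. and Hu, Y. (2025). Covariance spectrum in nonlinear recurrent neural networks. arXiv:2508.05288.

Sompolinsky, H., Crisanti, A. and Sommers, H.-J. (1988). Chaos in random neural networks. *Phys. Rev. Lett.* 61, 259.

Voiculescu, D., Dykema, K. and Nica, A. (1992). *Free Random Variables.* American Mathematical Society.

## A Supplementary material

### A.1 Prerequisites

Let $\mathcal H$ be the real Hilbert space with an orthonormal basis indexed by pairs $(w,i)$, where $w$ is a finite word in the letters $1,2$ and $i\in\mathbb N$. The basis vector with the empty word is the vacuum $\Omega_i$. Let $\Pi$ be the projection onto the span of the vacua, and let $\ell_1,\ell_2$ prepend a letter to the word. Then

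$$
\ell_1^*\ell_1=\ell_2^*\ell_2=1,\qquad\ell_2^*\ell_1=0,\qquad\Pi+\ell_1\ell_1^*+\ell_2\ell_2^*=1. \tag{13}
$$

The operator $c=\ell_1+\ell_2^*$ is a direct sum, over $i$, of standard circular operators (Voiculescu et al., 1992). By (13),

$$
c^k=\sum_{j+m=k}\ell_1^{\,j}(\ell_2^*)^m. \tag{14}
$$

In particular, $\|c^k\|\le k+1$.

For a real non-commutative polynomial $q$ in two variables, write $q(X)=q(X,X^{\mathrm T})$, $q(c)=q(c,c^*)$ and $\tau(q)=\langle\Omega_1,q(c)\Omega_1\rangle$. We use three published results.

- **Strong convergence** (Schultz, 2005, applied to the symmetric and antisymmetric parts of $X$). For each $q$, $N^{-1}\operatorname{tr}q(X)\to\tau(q)$ and $\|q(X)\|\to\|q(c)\|$ in probability.
- **Concentration** (Meckes, 2019, Chapter 5). A function of a Haar matrix in $SO(N)$ that is 1-Lipschitz in the Frobenius norm deviates from its mean by more than $t$ with probability at most $2e^{-c_0Nt^2}$. Here $c_0>0$ is universal.
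- **Norms of powers** (Larsen, 2002). For $k\ge1$, $\|c^k\|=\Gamma_k:=\sqrt{(k+1)^{k+1}/k^k}$.

**Lemma 1.** *(a) For each $q$ and each deterministic family of at most $2N$ unit vectors,*

$$
\max_{f,f'}\big|f^{\mathrm T}q(X)f'-\tau(q)\,f^{\mathrm T}f'\big|\to0\quad\text{in probability},
$$

*where $f,f'$ range over the family.*

*(b) There is a constant $K=K(\theta)$ such that w.h.p. $\|X^k\|\le K\theta^k$ for all $k\ge0$, and $\max_{i,j}|(X^k)_{ij}|\le K\theta^k\varepsilon_N$ for all $k\ge1$.*

*(c) If $u$ is uniform on the sphere and independent of $X$, then w.h.p. $\|X^ku\|_\infty\le K\theta^k\varepsilon_N$ for all $k\ge0$.*

A norm bound like the first one in (b) also appears in Malacarne et al. (2026).

*Proof.* (a) For an independent Haar matrix $O\in SO(N)$, the matrices $X$ and $O^{\mathrm T}XO$ have the same law. Given $X$, the function $O\mapsto(Of)^{\mathrm T}q(X)Of'$ is $2\|q(X)\|$-Lipschitz. For $N\ge3$ its mean is $f^{\mathrm T}f'\,N^{-1}\operatorname{tr}q(X)$. Concentration, a union bound over at most $4N^2$ pairs, and strong convergence give the claim.

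(b) Choose $1<\theta_0<\theta$ and $k_0$ with $k_0+1<\theta_0^{k_0}$. W.h.p., $\|X\|\le3$ and $\|X^{k_0}\|\le\theta_0^{k_0}$. Then $\|X^k\|\le3^{k_0}\theta_0^k$ for all $k$, and so $\sum_k\theta^{-k}\|X^k\|\le K_0$ for a constant $K_0$. For large $N$ and all $k>N$, we also get $\|X^k\|\le\theta^k\varepsilon_N$. It remains to bound the entries for $1\le k\le N$.

We use a cavity argument. Fix $i,j$. Let $\chi^{\mathrm T}$ be row $i$ of $X$, and put $\tilde X=X-e_i\chi^{\mathrm T}$. Telescoping gives

$$
X^ke_j=\tilde X^ke_j+\sum_{m=0}^{k-1}X^{k-1-m}e_i\;\big(\chi^{\mathrm T}\tilde X^me_j\big). \tag{15}
$$

The Gaussian vector $\chi$ is independent of $\tilde X$. Hence the bound

$$
|\chi^{\mathrm T}\tilde X^me_j|\le3\varepsilon_N\|\tilde X^me_j\|
$$

fails with probability at most $2N^{-9/2}$. W.h.p. it holds for all $i,j$ and all $m<N$.

Put $\tilde K=\sum_{k\le N}\theta^{-k}\|\tilde X^ke_j\|$. By (15), $\tilde K\le K_0+3\varepsilon_NK_0\tilde K$, so $\tilde K\le2K_0$ for large $N$. Row $i$ of $\tilde X$ is zero. For $k\ge1$, entry $i$ of (15) therefore gives

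$$
|(X^k)_{ij}|\le3\varepsilon_NK_0\tilde K\theta^{k}\le6K_0^2\theta^k\varepsilon_N .
$$

(c) The law of $X^ku$ is rotation invariant. A coordinate of a uniform unit vector exceeds $3\varepsilon_N$ in modulus with probability at most $2N^{-9/2}$. Take a union bound over the coordinates and over $k\le N$, apply the norm bounds from the proof of (b), and enlarge $K$ if necessary. ∎

### A.2 Origin and convexity of the constraints

For $\beta,\beta'\ge0$, define $\mathcal K(\beta,\beta')$ like $\mathcal K_{n,d}$, but with $R_{00}\le\beta$ and $S_{00}\le\beta'$. By a Schur complement, (10) is a linear matrix inequality. The constraints are therefore jointly convex in all variables, including $\beta$ and $\beta'$.

The constraints imply $R^--R^+\succeq A\succeq0$, so the diagonal of $R$ is non-increasing. The same holds for $S$. All entries of all the matrices are thus bounded, and $\mathcal K(\beta,\beta')$ is compact.

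Define the *coefficients* of a pair $u,v\in\mathcal H$ as

$$
h_k=\langle v,c^ku\rangle,\qquad a_{im}=\langle\Omega_i,c^mu\rangle,\qquad b_{ij}=\langle v,c^j\Omega_i\rangle,
$$

for $i\le n$ and $k,m,j\le d$.

**Lemma 2.** *The coefficients of $u,v\in\mathcal H$ lie in $\mathcal K(\|u\|^2,\|v\|^2)$.*

*Proof.* Put $U_m=(\ell_2^*)^mu$ and $V_j=(\ell_1^*)^jv$. By (14),

$$
a_{im}=\langle\Omega_i,U_m\rangle,\qquad b_{ij}=\langle\Omega_i,V_j\rangle,\qquad h_k=\sum_{j+m=k}\langle V_j,U_m\rangle .
$$

Let $R$ and $S$ be the Gram matrices of $(U_m)_{m\le d+1}$ and $(V_j)_{j\le d+1}$. Let the block matrix in (10) be the Gram matrix of $(\Pi U_m)_{m\le d}$ together with $(\Pi V_j)_{j\le d}$. It equals the sum in (10) extended over all vacua, so (10) holds.

Set $P_{jm}=\langle V_{j+1},\ell_1^*U_m\rangle$ and $Q_{jm}=\langle\ell_2^*V_j,U_{m+1}\rangle$. By the last identity in (13), the first matrix in (4) is the Gram matrix of the vectors $\ell_1^*U_m$ and $V_{j+1}$. The second is that of the vectors $\ell_2^*V_j$ and $U_{m+1}$. The same identity gives $\langle V_j,U_m\rangle=(E+P+Q)_{jm}$, which proves (5). ∎

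*Example.* Let $a,b$ be finite sequences of norm at most one. The vectors $u=\sum_ma_m\ell_2^m\Omega_1$ and $v=\sum_jb_j\ell_1^j\Omega_1$ satisfy $\langle V_j,U_m\rangle=b_ja_m$. So a single hidden neuron with filters $a,b$ and linear part $h=a*b$ (discrete convolution) is feasible. The corresponding vectors in the network are $\sum_ma_m(X^{\mathrm T})^me_1$ and $\sum_jb_jX^je_1$.

### A.3 Construction of the projections

**Lemma 3.** *Every point of $\mathcal K_{n,d}$ is a limit of coefficients of unit vectors $u,v\in\mathcal H$, each of which is a finite sum $\sum_iq_i(c)\Omega_i$.*

The construction adapts the Poisson kernel of Popescu (1999) to two coupled spaces.

*Proof.* Fix matrices that certify the point.

*Step 1: vectors.* Decompose the difference of the two sides of (10) into terms of rank one. This gives further pairs $(a_i,b_i)$, for $n<i\le n'$, with which (10) becomes an equality.

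Choose vectors $U_0,\dots,U_{d+1}$ with Gram matrix $R$, spanning a space $\mathcal U$. Choose $V_0,\dots,V_{d+1}$ with Gram matrix $S$, spanning a separate space $\mathcal V$.

Realize the first matrix in (4) as a Gram matrix, and project its first $d+1$ vectors onto the span of the others. This gives vectors $\hat P_m\in\mathcal V$ with

$$
\langle V_{j+1},\hat P_m\rangle=P_{jm},\qquad\operatorname{Gram}(\hat P)\preceq R^--R^+-A .
$$

In the same way we obtain $\hat Q_j\in\mathcal U$ with $\langle\hat Q_j,U_{m+1}\rangle=Q_{jm}$ and $\operatorname{Gram}(\hat Q)\preceq S^--S^+-B$.

*Step 2: contractions.* For $m,j\le d$, consider the assignments

$$
U_m\mapsto\Big(\sum_{i\le n'}a_{im}\Omega_i,\ \hat P_m,\ U_{m+1}\Big),\qquad
V_j\mapsto\Big(\sum_{i\le n'}b_{ij}\Omega_i,\ V_{j+1},\ \hat Q_j\Big).
$$

The Gram matrices of the images are at most $R^-$ and $S^-$, respectively. Each assignment therefore defines a linear contraction on the span of its arguments. Extend it by zero on the orthogonal complement in $\mathcal U$ or $\mathcal V$.

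Fix $0<\lambda<1$ and multiply the second and third components by $\lambda$. Call the three components $Y_0,Y_1,Y_2$, viewed as linear maps on $\mathcal U\oplus\mathcal V$. The map $Y_1$ takes values in $\mathcal V$, and $Y_2$ takes values in $\mathcal U$.

Now add to $Y_0$ the square root of the defect of each contraction. Place these additions along unused vacua, with different vacua for $\mathcal U$ and for $\mathcal V$. For every $w\in\mathcal U\cup\mathcal V$ we then have

$$
\|Y_0w\|^2+\|Y_1w\|^2+\|Y_2w\|^2=\|w\|^2,\qquad\|Y_1w\|^2+\|Y_2w\|^2\le\lambda^2\|w\|^2 .
$$

*Step 3: embedding.* Define maps into $\mathcal H$ by

$$
\Phi_0=Y_0,\qquad\Phi_{s+1}=\ell_1\Phi_sY_1+\ell_2\Phi_sY_2 .
$$

The vector $\Phi_sw$ is supported on words of length $s$. For $w\in\mathcal U\cup\mathcal V$, the remainder $\Delta_t(w)=\|w\|^2-\sum_{s<t}\|\Phi_sw\|^2$ satisfies

$$
\Delta_{t+1}(w)=\Delta_t(Y_1w)+\Delta_t(Y_2w).
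$$

By induction, $0\le\Delta_t(w)\le\lambda^{2t}\|w\|^2$. Thus $\Phi=\sum_s\Phi_s$ is an isometry on $\mathcal U$ and an isometry on $\mathcal V$. It satisfies $\Pi\Phi=Y_0$, $\ell_1^*\Phi=\Phi Y_1$ and $\ell_2^*\Phi=\Phi Y_2$.

Set $u=\Phi U_0$ and $v=\Phi V_0$. Both have norm at most one. Moreover $(\ell_2^*)^mu=\lambda^m\Phi U_m$ and $(\ell_1^*)^jv=\lambda^j\Phi V_j$. By (13) and the two isometries,

$$
\langle\Phi V_j,\Phi U_m\rangle=E_{jm}+\lambda^2\langle V_{j+1},\hat P_m\rangle+\lambda^2\langle\hat Q_j,U_{m+1}\rangle .
$$

The coefficients of $u,v$ are therefore

$$
\lambda^k\sum_{j+m=k}(E+\lambda^2P+\lambda^2Q)_{jm},\qquad\lambda^ma_{im},\qquad\lambda^jb_{ij}.
$$

They tend to the given point as $\lambda\to1$.

*Step 4: truncation.* Cutting the series for $\Phi$ after $t$ terms changes $u$ and $v$ by at most $\lambda^t$, and does not increase their norms. Restore unit norms by adding multiples of two distinct unused vacua. This addition changes no coefficient.

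Finally, $\ell_1=c-\ell_2^*$ and $\ell_2=c^*-\ell_1^*$ give

$$
\Phi_{s+1}=c\,\Phi_sY_1+c^*\Phi_sY_2-\Phi_{s-1}(Y_2Y_1+Y_1Y_2),\qquad\Phi_{-1}=0. \tag{16}
$$

So both vectors have the required polynomial form. ∎

To obtain projections for a given reservoir, run (16) with the following replacements and normalize the two resulting vectors.

1. Replace $c$ by $X$ and $c^*$ by $X^{\mathrm T}$.
2. Replace $\Omega_i$ by the coordinate vector $e_i$ for $i\le n$.
3. Replace the finitely many other vacua by normalized indicator vectors of disjoint subsets of $\{n+1,\dots,N\}$, each of size proportional to $N$.

The last term in (16) plays the role of the Onsager correction in approximate message passing (Bayati and Montanari, 2011).

**Lemma 4.** *Fix $\gamma>0$. W.h.p., for every point of $\mathcal K_{n,d}$, this construction provides unit vectors $u,v\in\mathbb R^N$ with two properties. Their coefficients for neurons $1,\dots,n$ are within $\gamma$ of the point. Also, $|a_{im}|\le\gamma$ for all $i>n$ and $m\le d$.*

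*Proof.* By compactness it suffices to treat the points of a finite net. For each of them, take the vectors from Lemma 3. Let $f_i$ be the orthonormal vectors that replace the vacua, and apply Lemma 1(a) to these together with $e_1,\dots,e_N$. The norms and the coefficients then converge to their values in $\mathcal H$. For $i>n$,

$$
(X^mu)_i=\sum_{i'}\tau(c^mq_{i'})\,(f_{i'})_i+o(1),
$$

uniformly in $i$. The sum is finite, and each entry $(f_{i'})_i$ is $O(N^{-1/2})$. ∎

### A.4 Global optimality by Lagrange multipliers

**Lemma 5.** *Fix $\gamma>0$. W.h.p., for all unit vectors $u,v\in\mathbb R^N$ and all choices of $n$ distinct neurons, the coefficients $(h,a,b)$ lie within $\gamma$ of $\mathcal K_{n,d}$.*

*Proof.* Let $\Psi$ be a linear functional of the coefficients, and let $H(\beta,\beta')$ be its maximum on $\mathcal K(\beta,\beta')$. By Section A.2, $H$ is finite and concave on $[0,\infty)^2$. A supergradient $(\lambda_u,\lambda_v)$ at $(1,1)$ gives

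$$
H(\beta,\beta')\le H_0+\lambda_u\beta+\lambda_v\beta',\qquad H_0=H(1,1)-\lambda_u-\lambda_v .
$$

For $w=(u,v)\in\mathcal H\oplus\mathcal H$, the functional has the form $\Psi=\langle v,f(c)u\rangle+\langle\psi,w\rangle$. Here $f$ is a polynomial, and both components of $\psi$ have the form $\sum_{i\le n}q_i(c)\Omega_i$.

Fix $\gamma'>0$ and put

$$
D(c)=\begin{pmatrix}\lambda_u+\gamma'&-f(c)^*/2\\-f(c)/2&\lambda_v+\gamma'\end{pmatrix}.
$$

Lemma 2 gives, for all $w$,

$$
\langle\psi,w\rangle-\langle w,D(c)w\rangle\le H_0-\gamma'\|w\|^2 .
$$

Scaling $w$ to infinity shows that $D(c)\succeq\gamma'$. Maximizing the left-hand side over $w$ then shows that

$$
\tfrac14\langle\psi,D(c)^{-1}\psi\rangle\le H_0. \tag{17}
$$

Define $D(X)$ and $\psi_N$ by replacing $c$ with $X$ and the vacua with the coordinate vectors of the chosen neurons. The extreme eigenvalues of $D(X)$ are

$$
\gamma'+\tfrac12\Big(\lambda_u+\lambda_v\pm\sqrt{(\lambda_u-\lambda_v)^2+\|f(X)\|^2}\Big),
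$$

and the same formula gives the spectral edges of $D(c)$. By strong convergence, both spectra lie w.h.p. in a fixed compact subinterval of $(0,\infty)$.

Approximate the function $1/s$ uniformly on this interval by polynomials, and apply Lemma 1(a). Since $\|\psi_N\|$ is bounded w.h.p., we obtain

$$
\psi_N^{\mathrm T}D(X)^{-1}\psi_N\to\langle\psi,D(c)^{-1}\psi\rangle
$$

in probability, uniformly over the choice of neurons. For all unit vectors $u,v\in\mathbb R^N$, it follows from (17) that

$$
\begin{aligned}
\Psi&=\lambda_u+\lambda_v+2\gamma'+\psi_N^{\mathrm T}w-w^{\mathrm T}D(X)w\\
&\le\lambda_u+\lambda_v+2\gamma'+\tfrac14\psi_N^{\mathrm T}D(X)^{-1}\psi_N\\
&\le H(1,1)+2\gamma'+o(1).
\end{aligned}
$$

The distance of a point from a compact convex set is the largest amount by which a unit functional at that point exceeds its maximum on the set. The coefficients are bounded by Lemma 1(b). A finite net of unit functionals and a small $\gamma'$ therefore give the claim. ∎

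### A.5 Proof of Theorems 1 and 3

Work on the event used in the proof of Theorem 2, with the constants $r,L,\alpha$ defined there. The output $v^{\mathrm T}\hat y(T)$ equals (9) with $n=N$ and $d=\infty$.

Cutting $y^{(0)}$ at path length $d$ changes it by at most $K\bar x\delta_d$, and the cut vector still has norm at most $r$. Cutting $GW$ at path length $d$ changes it by at most $g\theta K\delta_d$ in time-integrated norm. By (8), the two cuts change the output by at most $C\delta_d$.

Put $s_i=\sum_{m\le d}\pi_m|a_{im}|$. The cut linear response of neuron $i$ is at most $\bar xs_i$ in modulus, and $\|s\|\le K\delta_0$. By (8), the neurons outside a set $I$ contribute at most $L\alpha r\bar x\max_{i\notin I}s_i$ to the non-linear term. Let $F^I$ be the classifier (9) built from the coefficients of $u,v$ and the neurons in $I$. Together with Theorem 2, these estimates give

$$
\sup_x|z_{u,v}(x)-F^I(x)|\le C\Big(\varepsilon_N+\delta_d+\max_{i\notin I}s_i\Big). \tag{18}
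$$

For fixed $n,d$, the map $(h,a,b)\mapsto F_{h,a,b}$ is Lipschitz on bounded sets. We choose $\gamma$ in Lemmas 4 and 5 so small that the resulting errors are below $\delta_d$. We also take $N$ so large that $\varepsilon_N\le\delta_d$.

*Theorem 3(a) and (b).* Given $u,v$, let $I$ consist of the $n$ neurons with the largest $s_i$. Then $\max_{i\notin I}s_i\le K\delta_0/\sqrt n$. By Lemma 5 and (18), $z_{u,v}$ is within $C(n^{-1/2}+\delta_d)$ of $\mathcal Z_{n,d}$.

Conversely, Lemma 4 and (18) with $I=\{1,\dots,n\}$ realize every element of $\mathcal Z_{n,d}$ to within $C\delta_d$. The number of steps of (16) and the dimension of $\mathcal U\oplus\mathcal V$ do not depend on $N$. This proves (b) and the distance bound in (a).

Any two of the deterministic compact sets $\mathcal Z_{n,d}$ satisfy this bound on a common event of positive probability. By the triangle inequality, they form a Cauchy family as $n,d\to\infty$. The non-empty compact subsets of a Banach space are complete in the Hausdorff distance, so the limit $\mathcal Z$ exists. A second use of the triangle inequality gives $\operatorname{dist}(\mathcal Z^N,\mathcal Z)\to0$ in probability.

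*Theorem 1(a).* For $\rho=0$, only the term $C\delta_d$ occurs in (18). Apply Lemmas 4 and 5 with $n=0$.

*Theorems 1(b) and 3(c).* For random $u$, Lemma 1(c) gives $\max_is_i\le K\delta_0\varepsilon_N$. So (18) applies with $I=\emptyset$. Let $J$ be the Gram matrix of $u,Xu,\dots,X^du$. The vectors $c^k\Omega_1=\ell_1^k\Omega_1$ are orthonormal. By rotation invariance and Lemma 1(a), $J$ therefore tends to the identity. For $N>d+1$, as $v$ ranges over the unit sphere, $h$ ranges over the image of the unit ball under $J^{1/2}$. ∎

### A.6 Explicit filters and proof of Theorem 4

**Lemma 6.** *Let $k\ge1$. Let $\omega,\omega'$ be finitely supported sequences of unit norm that vanish at negative indices. Then the vector with entries $h_m=\Gamma_k\,(\omega*\omega')_{m-k}$, for $0\le m\le d$, lies in $\mathcal K_{0,d}$.*

*Proof.* Define

$$
\sigma_r=\Big(1-\frac r{k+1}\Big)\Big(1+\frac1k\Big)^r\qquad(0\le r\le k+1),
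$$

with $\sigma_r=1$ for $r<0$ and $\sigma_r=0$ for $r>k+1$. The differences $w_r=\sigma_r-\sigma_{r+1}$ are

$$
w_r=\frac{r\,(1+1/k)^r}{k(k+1)}\qquad(0\le r\le k),
$$

and they vanish for all other $r$. Take $A=B=E=0$ and, with sums over $r\in\mathbb Z$,

$$
R_{mm'}=\sum_r\sigma_r\,\omega_{m-r}\omega_{m'-r},\qquad S_{jj'}=\sum_r\sigma_{k-r}\,\omega'_{j-k+r}\omega'_{j'-k+r},
$$

$$
P_{jm}=\sum_r\sqrt{w_r\sigma_{k-r+1}}\;\omega'_{j-k+r}\omega_{m-r},\qquad Q_{jm}=\sum_r\sqrt{w_{k-r}\sigma_{r+1}}\;\omega'_{j-k+r}\omega_{m-r}.
$$

Then $R,S\succeq0$ and $R_{00}=S_{00}=1$. Passing from $R^-$ to $R^+$, or from $S^-$ to $S^+$, raises the index of $\sigma$ by one. Both matrices in (4) are therefore sums over $r$ of positive semidefinite matrices of rank at most one.

Only $0\le r\le k$ contributes to $P$ and $Q$. For these $r$, summing $\omega'_{j-k+r}\omega_{m-r}$ over $j,m\ge0$ with $j+m=k'$ gives $(\omega*\omega')_{k'-k}$. The total weight in $P$, and equally in $Q$, is

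$$
\sum_{r=0}^k\sqrt{w_r\sigma_{k-r+1}}=\frac{(1+1/k)^{(k+1)/2}}{\sqrt k\,(k+1)}\sum_{r=0}^kr=\frac{\Gamma_k}2 .
$$

Equation (5) now gives the claim. ∎

Since $\Gamma_1=2$, the choice $k=1$ and $\omega'=(1,0,\dots)$ gives every $h$ with $h_0=0$ and $\|h\|=2$. Convexity then gives the ball mentioned in Section 3.

*Proof of Theorem 4.* The hard margin of $F_h$ is $\sum_kf_kh_k$, where $f_k=\int_{T-\Delta}^Tp_k(t)\,dt$. Put $s=gT$. We have $\sum_kf_k=Z_T$. Let $\nu$ be a random integer with law $f_k/Z_T$. This law is a mixture of Poisson laws with means in $[s-g\Delta,s]$. Hence $\mathbb E\nu\le s$ and $\mathbb E|\nu-\lfloor s\rfloor|=O(\sqrt s)$.

Set $\Gamma_0=1$. Then $ek\le\Gamma_k^2\le e(k+1)$ for all $k\ge0$. By Lemma 3, every $h\in\mathcal K_{0,d}$ satisfies $|h_k|\le\|c^k\|=\Gamma_k$. Theorem 1(a) and Jensen's inequality give

$$
\kappa_{\rm opt}\le Z_T\,\mathbb E\sqrt{e(\nu+1)}\le Z_T\sqrt{e(s+1)} .
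$$

For the lower bound, let $n_0=\lceil s^{2/3}\rceil$ and $k=\lfloor s\rfloor-n_0+1$. Let $\omega=\omega'$ be the normalized indicator of $\{0,\dots,n_0-1\}$. For large $s$, Lemma 6 gives the feasible filter

$$
h_m=\Gamma_k\Big(1-\frac{|m-\lfloor s\rfloor|}{n_0}\Big)_+ .
$$

Letting $d\to\infty$ in Theorem 1(a), we obtain

$$
\kappa_{\rm opt}\ge Z_T\sqrt{ek}\,\Big(1-\frac{\mathbb E|\nu-\lfloor s\rfloor|}{n_0}\Big)=Z_T\sqrt{es}\,\big(1-O(s^{-1/6})\big).
$$

For random input, Theorem 1(b) gives

$$
\kappa_{\rm rand}^2=\sum_kf_k^2=\int_{T-\Delta}^T\int_{T-\Delta}^Te^{-t-t'}I_0\big(2g\sqrt{tt'}\big)\,dt\,dt',
$$

where $I_0$ is the modified Bessel function. On this square, $2\sqrt{tt'}=t+t'+O(1/T)$. Since $I_0(\sigma)\sim e^\sigma/\sqrt{2\pi\sigma}$ for large $\sigma$, we find $\kappa_{\rm rand}^2\sim Z_T^2/\sqrt{4\pi s}$. Dividing the two asymptotic expressions gives the ratio. ∎
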